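# Limits of super-universality in two-dimensional coarsening with weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hull statistics of a weakly disordered ferromagnet have been conjectured to coincide with those of the pure system once lengths are measured in units of the domain scale $R(t)$. We examine this conjecture analytically in two dimensions. For sharp walls with any increasing velocity–curvature relation, we prove that the tail of the hull enclosed area distribution has the pure form. For the creep law of pinned walls the full distribution does not. It develops a gap that ends exactly at the area of the largest disc that has had time to collapse, and differences of shape persist among arbitrarily large hulls. For the random bond Ising model at low temperature we prove, with no effective law or scaling assumption, that at arbitrarily late times the pure formula overestimates the number of hulls of area of order $(T\ln t)^2$ by a power of $t$.

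## Introduction

A ferromagnet cooled suddenly below its critical point orders through the growth of domains, and little about this process can be computed exactly. The organising idea is dynamic scaling, according to which late-time patterns differ only by a dilation by one length $R(t)$ [1].

Two dimensions allow one to go further. When a wall moves with a velocity proportional to its curvature, the area it encloses decreases at a constant rate. Arenzon, Bray, Cugliandolo and Sicilia [2] combined this fact with the percolation result of Cardy and Ziff [3] and obtained the distribution of hull enclosed areas at all times.

Weak quenched disorder pins the walls and slows the growth. The super-universality hypothesis [4] asserts that it leaves the scaling functions unchanged. Sicilia, Arenzon, Bray and Cugliandolo [5] tested it on hull areas and lengths in simulations of the random bond Ising model (RBIM). Their data agreed with the pure forms for $A\gtrsim R^2$. They deviated at smaller areas, for reasons that were left open.

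Later simulations found violations at short distances [6] and in two-time quantities [7]. Percolative observables, on the other hand, were found to be insensitive to disorder before the crossover to logarithmic growth [8]. For conserved dynamics, an approximate theory gives a hull area distribution that vanishes at small areas [9]. We know of no derivation that decides the question for non-conserved dynamics with pinning.

In this Letter we address it at two levels. We first keep the sharp-wall description of [2], but allow the nonlinear response that pinning produces. We prove the large-area agreement seen in [5], and we show that the full scaling function is not the pure one, whatever length is used to scale it. We then turn to the RBIM itself and prove that the pure formula fails in a range of areas that diverges with time.

## Hull enclosed area distribution

A hull is the outer boundary of a domain. We denote its length by $p$ and the area inside it by $A$. We write $N_t[\,\cdot\,]$ for the mean number per unit area of hulls that are present at time $t$ and satisfy the condition in brackets. Its average over the times in $[t/2,t]$, with the condition held fixed, is $\overline N_t$. The letters $c$ and $C$ denote positive constants that may change from line to line.

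The pure result [2] is

$$
n_h(A,t)=\frac{2c_h}{(A+R^2)^2},\qquad\text{that is,}\qquad R^2N_t[A>xR^2]=\frac{2c_h}{1+x}, \tag{1}
$$

with $c_h=1/(8\pi\sqrt3)$ and $R^2=\lambda_ht$. The conjecture of [5] is that Eq. (1) survives disorder, with a slower $R(t)$.

Let $v$ be the inward velocity of a hull and $\kappa$ its curvature, positive on a circle. We consider any motion such that

$$
v\kappa\ge0,\qquad \Phi(|\kappa|)\le |v|\le\Lambda\,\Phi(|\kappa|). \tag{2}
$$

Here $\Phi$ is continuous and strictly increasing, $\Phi(0)=0$, and $\Lambda\ge1$ is a constant. Within these bounds $v$ may depend on position, orientation and time in any statistically homogeneous way. The pure Allen–Cahn law has $\Phi=\lambda_h\kappa/2\pi$ and $\Lambda=1$. The standard effective law for a pinned wall driven by its own tension is thermal creep [10,11],

$$
\ln\frac1{\Phi(\kappa)}\sim\left(\frac{\kappa_0}{\kappa}\right)^{\mu}\qquad(\kappa\to0), \tag{3}
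$$

with $\mu=1/4$ for random bonds.

As in the pure theory, each hull is taken to remain a smooth simple curve until it shrinks to a point. This is a theorem when $v$ is a smooth odd function of $\kappa$ whose derivative lies between two positive constants [12]. The constants in our basic estimates, Eqs. (5) and (9), do not depend on $\Phi$. They therefore hold uniformly if a degenerate law is regularised by a vanishingly small linear mobility.

The initial hulls are those of critical site percolation on a triangular lattice of unit spacing, with their corners rounded. We use three known properties.

- **(a)** $A_0N_0[A>A_0]\to2c_h$ as $A_0\to\infty$ [3].
- **(b)** For some $\eta>0$ and all $1\le\rho\le d$, the mean number of hulls of diameter at least $d$ that meet a given disc of radius $\rho$ is at most $C(\rho/d)^\eta$. In particular, their density is at most $C/d^2$.
- **(c)** A given annular region, dilated by a large factor, contains a hull surrounding its hole with probability bounded away from zero.

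Properties (b) and (c) are standard consequences of the Russo–Seymour–Welsh and van den Berg–Kesten inequalities [13].

A circle of radius $r$ moving with $v=\Phi(\kappa)$ has lifetime $\tau(r)$. We define $r(t)$ and $R(t)$ by

$$
\tau(r)=\int_0^r\frac{dr'}{\Phi(1/r')},\qquad \tau(r(t))=t,\qquad R^2=\pi r(t)^2 . \tag{4}
$$

In the pure case this gives $R^2=\lambda_ht$. For creep it gives $\kappa_0r(t)\sim(\ln t)^{1/\mu}$, the law of Huse and Henley [10]. In that case both $\tau(y\,r(t))$ and $1/\Phi(1/(y\,r(t)))$ equal $t^{y^\mu+o(1)}$ for fixed $y>0$.

Comparing curvatures at a first point of contact with a shrinking circle gives two rules.

1. A hull inside a circle of radius $r_0$ stays inside it, and disappears within a time $\tau(r_0)$.
2. If a disc of radius $r_0$ lies on one side of a hull, then at time $t$ the concentric disc of radius $r_1$, with $\tau(r_1)=\tau(r_0)-\Lambda t>0$, still lies on that side.

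*Large areas.* For every law (2), and $r(t)\ge1$,

$$
A_0N_t[A>A_0]=2c_h+O\!\left[(R^2/A_0)^{\eta/(4+\eta)}\right]+o(1). \tag{5}
$$

The last term vanishes as $A_0\to\infty$, uniformly in $t$. The tail is thus super-universal, amplitude included.

To prove this, set $\rho=\Lambda r(t)$. Since $\tau$ is convex, $\tau(\rho)\ge\Lambda t$. By rule 2, a point farther than $\rho$ from the initial hull does not change side. The enclosed area therefore changes by at most the area $B$ of the $\rho$-neighbourhood of the initial hull.

Take $0<\xi<1/2$ with $\xi A_0\ge4\pi\rho^2$. A hull with $B>\xi A_0$ has diameter at least $d=\frac12\sqrt{\xi A_0/\pi}\ge\rho$. The sum of $B$ over hulls of diameter at least $d$, per unit area, equals the mean number of them passing within $\rho$ of a given point. By (b), the density of hulls with $B>\xi A_0$ is then at most

$$
C(\xi A_0)^{-1}(R^2/\xi A_0)^{\eta/2}.
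$$

Up to this error, $N_t[A>A_0]$ lies between $N_0[A>(1+\xi)A_0]$ and $N_0[A>(1-\xi)A_0]$. For large $A_0/R^2$, property (a) and the choice $\xi=(R^2/A_0)^{\eta/(4+\eta)}$ give Eq. (5). For bounded $A_0/R^2$, Eq. (5) follows from the bound $C/R^2$ on the total density of hulls proved below.

*Small areas.* Under the creep law (3), as $t\to\infty$,

$$
\overline N_t[A\le xR^2]\le t^{-1+x^{\mu/2}+o(1)}\qquad(0<x<1), \tag{6}
$$

$$
c\le R^2N_t[x_1<A/R^2<x_2]\le C\qquad(1\le x_1<x_2). \tag{7}
$$

Since $R$ is only a power of $\ln t$, the scaled distribution vanishes for $x<1$ and has weight in every interval above $x=1$. Every limit of it, averaged over $[t/2,t]$, has support exactly $[1,\infty)$. The pure function is instead largest at $x=0$.

Equation (6) is proved in the next section. For the upper bound in Eq. (7), rule 1 shows that a surviving hull had initial diameter at least $r(t)$. By (b), the total density of hulls is at most $C/R^2$, for any law (2).

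For the lower bound choose $\sqrt{x_1}<y_1<y_2<\sqrt{x_2}$. By (c), applied to disjoint annuli, initial hulls lying between concentric circles of radii $y_1r(t)$ and $y_2r(t)$, and surrounding the inner one, have density at least $c/R^2$. They stay inside the outer circle. Since $y_1>1$, at large $t$ we have

$$
\tau(y_1r(t))-\Lambda t>\tau(\sqrt{x_1}\,r(t)).
$$

By rule 2 they still enclose an area larger than $x_1R^2$.

No other length $R'(t)$ can restore Eq. (1). Indeed, Eq. (6) provides times $t_k\to\infty$ at which the density of hulls with $A\le R^2/2$ is at most $t_k^{-c}$. If $R'/R$ is bounded along a subsequence of these times, the distribution scaled with $R'$ vanishes at small $x$. Otherwise $R'/R\to\infty$, and Eq. (5) gives $2c_h/x$ instead of $2c_h/(1+x)$.

## Geometric structure of the domains

Equation (6) is not a statement about circles. Hulls are in general not convex, and with a nonlinear law their areas can grow. We control them through the radius $r_{\rm in}$ of the largest inscribed disc.

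Pestov and Ionin [14] proved that a simple closed curve with $|\kappa|\le1/\rho$ has $r_{\rm in}\ge\rho$. Integral inequalities relating $\oint\kappa^2ds$ to the area are also known [15]. We need a version that counts only the curvature above a threshold. For every smooth simple closed curve and every $\rho>r_{\rm in}$,

$$
E\equiv\oint\Big(|\kappa|-\frac1\rho\Big)_+ds\ \ge\ \frac\pi4\Big(1-\frac{r_{\rm in}}\rho\Big), \tag{8}
$$

where $u_+=\max(u,0)$. The proof combines the classical nested-arc argument [14] with a maximal function estimate.

Suppose that Eq. (8) fails. Choose $r_1\in(r_{\rm in},\rho)$ with $E<\frac\pi4(1-r_1/\rho)$, and put $\zeta=1/r_1-1/\rho$ and $h=\pi r_1/2$. Call a point *good* if the mean of $(|\kappa|-1/\rho)_+$ is at most $\zeta$ on every arc that starts or ends there. Riesz's rising sun lemma, used once in each direction, shows that the other points occupy a length at most $2E/\zeta<h$. Good points exist, because $2\pi\le\oint|\kappa|ds\le p/\rho+E$ implies $p>2h$.

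Place a good point $P$ at the origin, with the $X$ axis tangent to the curve and the $Y$ axis pointing inwards. At arc length $s$ from $P$ the tangent has turned by at most $|s|/r_1$. For $|s|\le h$ it follows that

$$
|X(s)|\ge r_1\sin(|s|/r_1),\qquad Y(s)\le r_1[1-\cos(s/r_1)]\le r_1 .
$$

Hence $X^2+(r_1-Y)^2\ge r_1^2$, and this arc avoids the open disc of radius $r_1$ tangent at $P$. Every inscribed disc is smaller than that one. An inscribed disc touching at $P$ therefore has no other contact with $|s|\le h$. The largest such disc, $D_P$, must have a second contact elsewhere, or it could be enlarged.

Call an arc *bitangent* if its two ends touch the same inscribed disc and one of them is good. We have shown that bitangent arcs exist and are longer than $h$. Let $I$ be one of them, with ends $P,P'$ and disc $D$. It contains a good point $P_1$ whose distance along $I$ from both ends is at least $(h-2E/\zeta)/3$.

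We claim that $D_{P_1}$ has a second contact $P_1'$ in $I$. This is clear if $D_{P_1}=D$. If the discs differ and $P_1'\notin I$, the chords $PP'$ and $P_1P_1'$ must cross, since both run inside the curve. The difference between the powers of a point with respect to the two circles is an affine function. It is non-positive on one chord and non-negative on the other. It vanishes at the crossing, and hence on both chords. The circles would then share four points, which is impossible.

The sub-arc from $P_1$ to $P_1'$ is thus bitangent, and it is shorter than $I$ by a fixed amount. This step cannot be repeated indefinitely, and the contradiction proves Eq. (8).

We now return to the dynamics. By Eq. (2),

$$
\frac{dp}{dt}=-\oint\kappa v\,ds\le-\oint|\kappa|\Phi(|\kappa|)\,ds\le-\Phi(1/\rho)\,E .
$$

Every hull loses length, and by Eq. (8) a thin hull loses it at a definite rate. Let $\mathcal L(t)\le\mathcal L(0)<\infty$ be the wall length per unit area. Summing over hulls and integrating over $[t/2,t]$ gives, for $r_0<\rho$,

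$$
\overline N_t[r_{\rm in}\le r_0]\le\frac{8\,\mathcal L(t/2)}{\pi\,(1-r_0/\rho)\;t\,\Phi(1/\rho)} . \tag{9}
$$

For creep, take $r_0=y\,r(t)$ with $y<1$ and $\rho=y'r(t)$ with $y'>y$ arbitrarily close to $y$. Then

$$
\overline N_t[r_{\rm in}\le y\,r(t)]\le t^{-1+y^\mu+o(1)} . \tag{10}
$$

Since $A\ge\pi r_{\rm in}^2$, Eq. (6) follows with $y=\sqrt x$.

Equation (10) places no restriction on the area, and so it also distinguishes large structures from their pure counterparts. Fix a large $x$ and a small $w$, and consider the Allen–Cahn law. Take two nested rectangles, the inner one of area larger than $(x+1)R^2$ and the outer one of width $2wR$. By (c), initial hulls running between such rectangles have density at least $c/R^2$. Up to time $t$ they lose an area $R^2$, and they cannot cross the straight sides of the outer rectangle. In the pure system, therefore,

$$
R^2N_t[A>xR^2,\ r_{\rm in}\le wR]\ge c(x,w)>0 . \tag{11}
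$$

Under creep, the time average of the same quantity tends to zero whenever $w<1/\sqrt\pi$. The joint distribution of area and inscribed radius is not super-universal, however large one takes $A/R^2$.

## Hull length distribution

The form proposed in [5] implies $R^2N_t[p\le yR]\propto y^{\alpha^<}$ at small $y$. The fitted exponent is $\alpha^<\simeq1.83$, and circles would give 2. Under creep, Eq. (6) and the isoperimetric inequality $p^2\ge4\pi A$ give instead

$$
R^2\,\overline N_t[p\le yR]\to0\qquad\text{for all }y<2\sqrt\pi . \tag{12}
$$

The failure does not require logarithmic growth. Simulations report effective laws $R\sim t^{1/z}$ with $z>2$ [7,16]. In Eq. (2) these correspond to $\Phi\propto\kappa^{z-1}$ at small $\kappa$.

The hulls present at time $t/2$ have density at most $C/R^2$. Once one of them has length at most $yR$, it fits in a circle of radius $yR/2$ and disappears within $\tau(yR/2)\le Cy^zt$. For fixed $y$ and large $t$,

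$$
R^2\,\overline N_t[p\le yR]\le Cy^z . \tag{13}
$$

This excludes the pure length distribution for every $z>2$.

For the areas, use Eq. (9) with $r_0=\sqrt x\,r(t)$ and $\rho=2r_0$. If $\mathcal L\le C/R$, as dynamic scaling requires, we get $R^2\overline N_t[A\le xR^2]\le Cx^{(z-1)/2}$. This excludes Eq. (1) for every $z>3$.

## Small hulls in the random bond Ising model

We now drop Eq. (2) and consider the model simulated in [5],

$$
H=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j ,
$$

on the square lattice. The couplings are independent and uniform on $[a,2-a]$, with $a=1-\varepsilon/2$ and $0<\varepsilon<2$. The initial spins are independent and unbiased. Each spin undergoes heat-bath updates at unit rate, at temperature $T=1/\beta$. We use an $L\times L$ box with a plus boundary and let $L\to\infty$ first.

At fixed couplings let $P_t$ be the law of the spins, $\pi$ the Gibbs measure, and $S(t)=\sum_\sigma P_t\ln(P_t/\pi)$. The excess free energy is $TS(t)$, and it decreases with time. Let $F(t)$ be the upper limit of the disorder average of $S(t)/L^2$. We measure the domain scale by the inverse excess free energy density, $R_F=1/F$.

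The result is as follows. There are positive constants $b,\delta,C,T_0$, depending only on $\varepsilon$, such that for $T<T_0$ and $A_t=(bT\ln t)^2$,

$$
\overline N_t[A_t\le A\le2A_t]\le t^{-\delta}\quad\text{for all large }t, \tag{14}
$$

$$
R_F(t)\le t^{C\sqrt T}\quad\text{for a sequence of times }t\to\infty . \tag{15}
$$

The bound (14) also holds for hulls with $4\sqrt{A_t}\le p\le8\sqrt{A_t}$.

At the times in Eq. (15), Eq. (1) with $R=R_F$ predicts a density of at least $t^{-5C\sqrt T}$ in this window throughout $[t/2,t]$. Since $\delta$ does not depend on $T$, **the super-universal formula is too large by a factor of at least $t^{\delta/2}$ at low temperature.** The same holds for the length distribution of [5].

Equation (14) alone shows that any length for which Eq. (1) is accurate in this window must reach $t^{\delta/4}$. At low $T$ this conflicts with logarithmic growth [10], and also with the proposed power laws with $1/z\propto T$ [16].

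In the proofs, constants may depend on $\varepsilon$ but not on $T$, which is small. We fix $K$ so that at most $K^m$ connected sets of $m$ dual edges contain a given vertex. A *∗-cluster* is connected through nearest or diagonal neighbours.

### Proof of Eq. (14)

We use entropy production to enforce local equilibrium, an idea that goes back to Holley [17]. Put $f=P_t/\pi$, let $\sigma^i$ be $\sigma$ with spin $i$ reversed, and let $w$ be the flip rate. Define

$$
D_i=\sum_{\{\sigma,\sigma^i\}}\pi(\sigma)\,w(\sigma\to\sigma^i)\Big(\sqrt{f(\sigma)}-\sqrt{f(\sigma^i)}\Big)^2 .
$$

Then $-dS/dt\ge4\sum_iD_i$ and $S(0)\le C\beta L^2$. The average of $D_i$ over sites and over $[t/2,t]$ is therefore at most $C\beta/t$.

Given a large $A_0$, put $k=\lceil2\sqrt{A_0/a}\,\rceil$ and let $V$ be the square of radius $2k$ centred at $i$. Let $E_i$ be the event that some set $U\subset V$ containing $i$ has a connected boundary of $m\ge4\sqrt{A_0}$ edges, and that reversing $U$ lowers the energy by at least $am$.

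We claim that $E_i$ occurs whenever $i$ belongs to a domain with hull enclosed area in $[A_0,2A_0]$. Let $\Omega$ be that domain with its holes filled. All bonds leaving $\Omega$ are unsatisfied.

Among the squares centred at $i$ with radii $k,\dots,2k-1$, there is one whose boundary cuts at most $2A_0/k$ bonds internal to $\Omega$. This is because each site is the outer end of at most one cut bond. Intersect $\Omega$ with that square, and let $U$ be the component of $i$. It has no holes, so its boundary is connected.

If $U=\Omega$, then $m\ge4\sqrt{A_0}$ and the energy drops by at least $2am$. Otherwise $U$ reaches the side of the square, so $m\ge2k\ge4\sqrt{A_0}$. The number $n$ of satisfied bonds on its boundary obeys $n\le2A_0/k\le am/4$. The energy drops by at least

$$
2a(m-n)-2(2-a)n\ge am ,
$$

which proves the claim. For a hull of length between $4\sqrt{A_0}$ and $8\sqrt{A_0}$, simply take $U=\Omega$.

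Let $\pi_V$ be the Gibbs measure in $V$ given the outside spins. Whatever those spins are, Peierls' argument gives

$$
\pi_V(E_i)\le\sum_{m\ge4\sqrt{A_0}}mK^me^{-\beta am}\le e^{-\beta a\sqrt{A_0}} .
$$

The relaxation time in $V$ is at most $e^{C\beta k}$ for every boundary condition. This is the canonical-path bound of [18, Proposition 1.1], whose proof uses only an upper bound on the couplings. Splitting $\sqrt f$ into $\pi_V(\sqrt f)$ and its fluctuation, and applying the Poincaré inequality to the latter, gives

$$
P_t(E_i)\le2\max\pi_V(E_i)+2e^{C\beta k}\sum_{j\in V}D_j .
$$

Distinct hulls belong to distinct domains. Averaging over sites and time therefore yields

$$
\overline N_t[A_0\le A\le2A_0]\le2e^{-\beta a\sqrt{A_0}}+e^{C_1\beta\sqrt{A_0}}/t .
$$

Equation (14) follows with $b=1/(a+C_1)$ and $\delta=ab/2$.

### Proof of Eq. (15)

This auxiliary bound is far weaker than the expected growth law, but it suffices. It uses rare droplets bounded by weak bonds, which Huse and Fisher and, rigorously, Wouts used to study equilibrium relaxation [19]. We also use the entropy inequality, valid for any observable $G$,

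$$
\langle G\rangle_t\le S(t)+\ln\pi(e^G). \tag{16}
$$

*Long walls.* A contour is a connected component of the dual edges that cross unsatisfied bonds. Fix a small absolute constant $\theta\le1/200$ and put

$$
\ell=\lceil5T\ln t/(\theta\varepsilon)\rceil .
$$

Call a contour long if it has at least $\ell$ edges, and let $G_1$ count the edges of long contours. Peierls' bound gives $\pi(e^{G_1})\le\prod_{\Gamma\ \rm long}(1+e^{(1-2\beta a)|\Gamma|})$. At any time $s$, Eq. (16) then gives

$$
\langle G_1\rangle_s\le S(s)+CL^2e^{-\beta a\ell}. \tag{17}
$$

*Traps.* A square $Q$ of $\ell\times\ell$ sites has $4\ell$ boundary dual edges. We call its other dual edges inner. The square is a *trap* if two conditions hold.

1. Every boundary coupling is at most $a+\theta^2\varepsilon$.
2. In every connected set of at least $\ell/2$ edges of $Q$, of which at least half are inner, the inner couplings have mean at least $a+2\theta\varepsilon$.

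The mean of $n$ independent uniform variables on $[0,1]$ is below $2\theta$ with probability at most $(2e\theta)^n$. If $2e\theta K^2<1$, a union bound shows that the second condition holds with probability tending to one. The conditions are independent, so $Q$ is a trap with probability $q\ge\theta^{8\ell}/2$.

Let $W^-$ be the set of configurations of $Q$ in which every ∗-cluster of plus spins has width and height at most $\ell/2$. Define $W^+$ by reversing signs. These sets are disjoint, since some ∗-cluster always crosses $Q$. Put $\varphi_Q=\pm1$ on $W^\pm$ and $\varphi_Q=0$ otherwise.

If no long contour meets a rectangle, then $\varphi_Q$ has the same nonzero value on all squares inside it. To see this, erase all short contours. The result is constant on the rectangle, and each ∗-cluster of changed spins is enclosed by a short contour.

*Traps keep their sign.* Extend a configuration of a trap $Q$ by minus spins, and call the resulting contours $Q$-contours. The set $W^-$ is characterised by all of them having width and height at most $\ell/2$. Erasing any of them preserves $W^-$.

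Let $\nu$ be the Gibbs measure in $Q$ with a *plus* boundary, conditioned on $W^-$. Its weight is $\prod_\Gamma e^{-2\beta u(\Gamma)}$, where $u(\Gamma)$ is the sum of the inner couplings of $\Gamma$ minus the sum of its boundary couplings.

A $Q$-contour in $W^-$ cannot touch opposite sides, and it crosses each row and column an even number of times. It thus has at least as many inner edges as boundary edges. The trap conditions give $u(\Gamma)\ge\theta\varepsilon|\Gamma|/2$ whenever $|\Gamma|\ge\ell/2$.

A single flip can lead out of $W^-$ only if some plus ∗-cluster already has width or height greater than $\ell/4-1/2$. This requires a $Q$-contour with at least $\ell/2$ edges. For $\sigma\in W^-$, let $g(\sigma)$ be the probability that the plus-boundary dynamics leaves $W^-$ within time $t$. The measure $\nu$ is stationary for the dynamics in which exits are rejected. Counting attempted exits, we find

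$$
\nu(g)\le t\,\ell^2(\ell+1)^2\sum_{m\ge\ell/2}K^me^{-\beta\theta\varepsilon m}\le t\,e^{-\beta\theta\varepsilon\ell/3}.
$$

Any other boundary condition multiplies the weights by a factor at most one. This factor equals one on the subset $W_0\subset W^-$ where no $Q$-contour has a boundary edge. The corresponding Gibbs measure, conditioned on $W^-$, is therefore at most $\nu/\nu(W_0)$.

To bound $1/\nu(W_0)$, erase the $Q$-contours that have a boundary edge. A family of them with $n$ inner edges in total has $\sum u\ge a(n-4\ell)_+-4\theta^2\varepsilon\ell$. There are at most $2^{4\ell}K^{n+4\ell}$ such families, because their union with the boundary of $Q$ is connected. Summing over $n$ gives

$$
1/\nu(W_0)\le e^{8\beta\theta^2\varepsilon\ell+C\ell}.
$$

Define $g$ on $W^+$ by symmetry, and set $g=0$ outside $W^+\cup W^-$. For every boundary condition we obtain

$$
\pi_Q(g)\le2t\,e^{-\beta\theta\varepsilon\ell/4}\le2t^{-1/4}. \tag{18}
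$$

The heat-bath dynamics is monotone, and $W^-$ is a decreasing set. In the full system, a trap that is in $W^\pm$ at a time $s<t$ therefore has a different value of $\varphi_Q$ at time $t$ with probability at most $g$.

*Distant traps.* Place squares on a grid of spacing $2\ell$, away from the boundary of the system. Take $s=t^{\omega}$, with $0<\omega<1$ to be fixed. Group the squares into disjoint horizontal pairs at a distance $d\in[C_0s,2C_0s]$, where $C_0$ is a large constant.

Keep the pairs in which both squares are traps, and let $M$ be their number. The disorder average of $M$ is at least $cq^2L^2/\ell^2$. Consider

$$
X(s)=\sum_{\rm pairs}\langle\varphi_Q\varphi_{Q'}\rangle_s .
$$

Up to time $s$, influence travels a distance $d/3$ with probability at most $e^{-cs}$. Up to this error the two signs in a pair are independent, and each has mean zero by spin reversal. Hence $X(s)=o(1)M$ as $t\to\infty$.

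Let $G_2$ be the sum of $g$ over the $2M$ traps. Under $\pi$ these squares are independent given the outside spins. Since $e^g\le1+2g$, Eqs. (16) and (18) give $\langle G_2\rangle_s\le S(s)+8Mt^{-1/4}$. The sign of a trap can change only if it vanished at time $s$ or the trap escapes, so

$$
X(t)\le X(s)+2\langle G_1\rangle_s+2\langle G_2\rangle_s .
$$

On the other hand, the two signs of a pair are equal and nonzero unless a long contour meets the rectangle that spans the pair. An edge meets at most $Cd$ such rectangles, so $X(t)\ge M-Cd\langle G_1\rangle_t$. Using Eq. (17), averaging over the disorder and letting $L\to\infty$, we arrive at

$$
c\,q^2/\ell^2\le F(s)+sF(t)+s\,e^{-\beta a\ell}.
$$

At large $t$ the left side is at least $t^{-\gamma}$, with $\gamma=CT$. Choose $\omega=\sqrt\gamma$. The last term is at most $t^{\sqrt\gamma-5a/(\theta\varepsilon)}$, which is negligible when $T$ is small. For every large $t$ we conclude that

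$$
F(s)\ge s^{-2\sqrt\gamma}\qquad\text{or}\qquad F(t)\ge t^{-2\gamma-\sqrt\gamma}.
$$

Either alternative gives Eq. (15).

## Conclusions

In this Letter we have separated the part of the hull statistics that is super-universal from the part that is not. The tail $2c_h/A$ of the cumulative area distribution is inherited from percolation and survives any law of the form (2). The rest of Eq. (1) reflects the linear response of a pure wall. Creep replaces it by a distribution with a gap ending exactly at $A=R^2$, and it also removes thin hulls of every area. In the RBIM a deficit of small hulls appears at areas that diverge with time, so it is not confined to the lattice scale.

We close with the limits of these results.

- The gap at $A\sim R^2$ is established within the sharp-wall description. We have not derived the creep law from the lattice dynamics.
- The lattice result needs no such input, but it concerns $A\sim(T\ln t)^2$, which is expected to lie well below $R^2$. It requires $\varepsilon<2$ and $T<T_0(\varepsilon)$, and we do not claim that it covers the parameters simulated in [5].
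- The depletion bounds are averages over $[t/2,t]$. They hold at most times in that interval, which is enough to exclude the pure scaling form.
- Above the gap we have determined the support and the tail. The uniqueness of the limiting function and its explicit form remain open.
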